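\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,enumerate}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\QQ{{\mathbb Q}}
\def\Y{{\mathbf Y}}
\def\YF{{\mathbf Y F}}

\begin{document}

\title{Differential posets and least rank sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked for the least size of rank $n$ in an $r$-differential poset, and
suggested that the power $\Y^r$ of Young's lattice attains it. This was recently
refuted for $n=4$ and $r\ge3$. We give an exact formula for the rank generating
function of every $r$-differential poset, with main term
$(1+q)^{r(1+q)/(1-q)}$. Each coefficient of this series is a lower bound once $r$
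is large. We deduce the minimum exactly for $n\le4$ and all $r$, and up to
$O(r^{n-4})$ for every fixed $n$.

For fixed $r$, we prove that $\Y^r$ has the slowest growth among differential
lattices in which no interval is a projective plane. This gives the sharp
Hardy--Ramanujan exponent for that class.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and the main theorems}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our subject is Question~\ref{q:Stanley} below. We begin with notation and with
what is known about it.

All posets here are graded, with a least element $\hat0$ and finite ranks. Write
$|x|$ for the rank of $x$, and $x\lessdot z$ when $z$ covers $x$. Let $d(x)$ and
$u(x)$ count the lower and upper covers of $x$. Given an integer $r\ge1$, the poset
is {\it $r$-differential} \cite{S} if
\begin{enumerate}
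\item[(D1)] $u(x)=d(x)+r$ for every $x$, and
\item[(D2)] any two distinct elements have as many common upper covers as common
lower covers.
\end{enumerate}
The number in (D2) is always $0$ or $1$. When it is $1$, we call the two elements
{\it siblings}. The standard examples are the Fibonacci lattices $Z(r)$ and the
Cartesian powers $\Y^r$ of Young's lattice.

Let $p_n$ be the size of rank $n$, and let $F(q):=\sum_n p_nq^n$. For $\Y^r$ this
series is
$$
\sum_{n\ge0}y_r(n)\,q^n:=\prod_{k\ge1}(1-q^k)^{-r}.
$$
The rank sizes determine the spectrum of the composite $DU$ of the up and down maps
\cite[\S4]{S}. Through it they determine the Smith normal forms predicted by Miller
and Reiner \cite[\S2.1]{MR}. It is therefore basic to know what sizes can occur.

\begin{question}[Stanley {\cite[\S6, Problem 6]{S}}]
\label{q:Stanley}
What is the minimum $m_r(n)$ of $p_n$ over all $r$-differential posets? Is it
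$y_r(n)$?
\end{question}

Byrnes \cite{By} showed that the corresponding maximum is attained by $Z(r)$. Much
less is known about the minimum. Stanley and Zanello \cite{SZ} proved that
$m_r(2)=y_r(2)$, and that $p_n\gg n^ae^{2\sqrt{rn}}$ for some constant $a$. For
comparison, $\log y_r(n)\sim\pi\sqrt{2rn/3}$, where $\pi\sqrt{2/3}=2.565\ldots$.
Miller \cite{M} proved that the rank sizes strictly increase from rank one on,
using methods from \cite{MR}, and Gaetz and Venkataramana \cite{GV} improved the
bound on the gaps. Recently Dai, Deng, Shi, Wu and Yang \cite{DDSWY} answered the
second half of Question~\ref{q:Stanley} negatively for $r\ge3$, by showing that
$m_r(4)\le y_r(4)-\lfloor r/3\rfloor$.

Our first result gives a series to replace that of $\Y^r$. Define polynomials
$\varphi_r(n)$ in $r$ by
$$
\sum_{n\ge0}\varphi_r(n)\,q^n:=(1+q)^{\,r\frac{1+q}{1-q}}.
$$
Call a cover $x\lessdot z$ {\it tight} if $d(z)-d(x)$ is $0$ or $1$.

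\begin{theorem}
\label{thm:bound}
For each $n$ there is a number $r_0(n)$, equal to $1$ when $n\le4$, such that every
$r$-differential poset with $r\ge r_0(n)$ satisfies
$$
p_n\ge\varphi_r(n).
$$
Equality holds if and only if every cover $x\lessdot z$ with $|z|\le n$ is tight.
\end{theorem}

\begin{theorem}
\label{thm:minimum}
The least rank sizes satisfy the following.
\begin{enumerate}
\item[(i)] For all $r$, one has $m_r(n)=y_r(n)$ when $n\le3$, and
$$
m_r(4)=y_r(4)-\left\lfloor \frac r3\right\rfloor
=\frac{r(r+1)(r+3)(r+14)}{24}-\left\lfloor \frac r3\right\rfloor .
$$
\item[(ii)] For each fixed $n\ge4$, as $r\to\infty$,
$$
m_r(n)=y_r(n)-\frac{r^{n-3}}{3\,(n-4)!}+O(r^{n-4}).
$$
\item[(iii)] One has $m_r(n)<y_r(n)$ whenever $n\ge4$ and $r\ge204n$.
\end{enumerate}
\end{theorem}

\noindent
Since $y_r(n)$ is a polynomial of degree $n$ in $r$, part (ii) says that Stanley's
suggested value has its three leading terms right. Its fourth term is wrong in
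every rank $n\ge4$.

When $r$ is fixed and $n$ grows, we confirm the growth rate that Stanley suggested
for a class of lattices. Call a lattice {\it plane-free} if none of its intervals is
the subspace lattice of a projective plane of order at least two. Differential
lattices are modular \cite[\S1]{S}, so the next theorem applies to all plane-free
ones.

\begin{theorem}
\label{thm:lattice}
Let $P$ be a plane-free modular lattice with $u(x)\ge d(x)+r$ for all $x$. Then
either $F(q)$ has radius of convergence less than $1$, or
$$
F(q)\ \ge\ \prod_{k\ge1}(1-q^k)^{-r}\qquad\text{for all }0<q<1.
$$
In the second case, equality at a single value of $q$ forces $P\cong\Y^r$. In both
cases $p_n\ge y_r(n)$ for infinitely many $n$, and
$$
\limsup_{n\to\infty}\frac{\log p_n}{\sqrt n}\ \ge\ \pi\sqrt{\frac{2r}{3}}.
$$
\end{theorem}

These theorems fall short of a full answer to Question~\ref{q:Stanley}. Our
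$r_0(n)$ is very large for $n\ge5$. We do not decide whether $m_r(n)=y_r(n)$ for all
$n$ when $r=1,2$, and we do not improve the exponent of Stanley and Zanello for
arbitrary differential posets.

Here is the plan.

Section~\ref{sec:formula} expresses $p_n-\varphi_r(n)$ as a sum over the covers that
are not tight.

Section~\ref{sec:constructions} builds posets with smaller ranks than $\Y^r$.

Section~\ref{sec:least} proves Theorems~\ref{thm:bound} and \ref{thm:minimum}.

Section~\ref{sec:lattices} proves Theorem~\ref{thm:lattice}, independently of the
earlier sections.

Section~\ref{sec:remarks} gives one further growth bound and shows where each
method stops.

An appendix, Section~\ref{sec:appendix}, collects the general facts that we use
about modular lattices and power series.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An exact formula for the rank sizes}
\label{sec:formula}
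%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout this section $P$ is an arbitrary $r$-differential poset.

\subsection{On the numbers of lower covers}

The count in the next proof is familiar. A special case produces the chains of
elements with a single lower cover in \cite[\S6.3]{MR}.

\begin{proposition}
\label{prop:local}
Every element $x$ satisfies $d(x)\le r|x|$ and
\begin{equation}
\label{eq:local}
\sum_{z\gtrdot x}\bigl(d(z)-d(x)\bigr)+\sum_{w\lessdot x}\bigl(d(x)-d(w)\bigr)=r.
\end{equation}
\end{proposition}

\begin{proof}
The number $d(x)$ is a diagonal entry of the symmetric matrix $UD$ on rank $|x|$.
The eigenvalues of that matrix are at most $r|x|$ by \cite[\S4]{S}, which gives the
inequality.

Count the siblings of $x$ through its upper covers, and again through its lower
covers:
$$
\sum_{z\gtrdot x}(d(z)-1)=\sum_{w\lessdot x}(d(w)+r-1).
$$
By (D1) this says $\sum_z d(z)-\sum_w d(w)=r\,d(x)+r$. Subtracting
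$d(x)(u(x)-d(x))=r\,d(x)$ gives \eqref{eq:local}.
\end{proof}

Stanley and Zanello \cite{SZ} work with the first two moments of $d$ on each rank.
We keep track of its whole distribution, through the series
$$
V(t):=\sum_{x\in P}q^{|x|}\,t^{d(x)}\quad\text{in }\QQ[t][[q]].
$$
Thus $V(0)=1$ and $V(1)=F(q)$. For an integer $j$, put
$$
B(j):=t^j-1+j(1-t),
$$
and abbreviate
$$
v:=1-t,\qquad \rho:=r\,\frac{1+q}{1-q}.
$$
In any sum over covers $x\lessdot z$ we write $k=d(x)$, $\ell=d(z)$ and
$\delta=\ell-k$.

\begin{proposition}
\label{prop:ode}
With $V'=\partial V/\partial t$, one has
\begin{equation}
\label{eq:ode}
(1-q)\,t\,\bigl((1+qt)V'-\rho qV\bigr)
=\sum_{x\lessdot z}q^{|z|}\Bigl(t^kB(\delta)-q\,t^\ell B(1-\delta)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Expanding the definition of $B$ gives
$$
t^kB(\delta)-q\,t^\ell B(1-\delta)=(1+qt)(t^\ell-t^k)+v\,\delta\,(t^k+q\,t^\ell).
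$$
Summing over all covers, one has
$$
\sum q^{|z|}t^\ell=tV',\qquad
\sum q^{|z|}t^k=q(tV'+rV),\qquad
\sum q^{|z|}\delta\,(t^k+q\,t^\ell)=qrV.
$$
The second equation uses (D1). For the third, assign the term with $t^k$ to the
bottom of the cover and the term with $qt^\ell$ to its top. Each element $x$ then
receives $q^{|x|+1}t^{d(x)}$ times the left side of \eqref{eq:local}.

So the right side of \eqref{eq:ode} equals
$$
(1+qt)\bigl((1-q)tV'-qrV\bigr)+(1-t)qrV
=t\bigl((1-q)(1+qt)V'-r(1+q)qV\bigr),
$$
which is the left side.
\end{proof}

\subsection{On the rank sizes}

Define polynomials $W_m(t)$ by $W_{-1}:=0$ and
$$
\sum_{m\ge0}W_m(t)\,q^m:=\frac{(1+q)^\rho}{(1-q)(1+qt)^{\rho+1}}.
$$
Since $1+qt=(1+q)\bigl(1-\frac{qv}{1+q}\bigr)$, the binomial series gives
\begin{equation}
\label{eq:W}
\sum_{m\ge0}W_m(t)\,q^m
=\frac1{1-q^2}\sum_{j\ge0}\frac{(qv)^j}{j!}
\prod_{i=1}^j\left(\frac r{1-q}+\frac i{1+q}\right).
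\end{equation}
In particular,
\begin{equation}
\label{eq:Wsmall}
W_0=1,\qquad W_1=(r+1)v,\qquad W_2=1+(r-1)v+\tbinom{r+2}2v^2.
\end{equation}
For the values $k,\ell$ attached to a cover, set
$$
T_m(k,\ell):=\int_0^1\Bigl(W_m\,t^{k-1}B(\delta)-W_{m-1}\,t^{\ell-1}B(1-\delta)\Bigr)dt.
$$
Because $B(0)=B(1)=0$, this vanishes on tight covers, which include all covers with
$x=\hat0$. Every other cover has $k,\ell\ge1$, so the integrand is a polynomial.

\begin{theorem}
\label{thm:formula}
In every $r$-differential poset, for every $n\ge0$,
$$
p_n=\varphi_r(n)+\sum_{\substack{x\lessdot z\\ |z|\le n}}T_{n-|z|}\bigl(d(x),d(z)\bigr).
$$
\end{theorem}

\begin{proof}
Multiply \eqref{eq:ode} by $t^{-1}\sum_mW_mq^m$. The left side becomes
$$
\frac{\partial}{\partial t}\left(\frac{(1+q)^\rho}{(1+qt)^\rho}\,V(t)\right),
$$
whose integral from $0$ to $1$ is $F(q)-(1+q)^\rho$. Integrate the right side as
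well, and compare coefficients of $q^n$.
\end{proof}

Direct integration gives
$$
\int_0^1t^{k-1}B(j)\,dt=\frac{j(j-1)}{k(k+1)(k+j)}\qquad\text{for }k\ge1,\ k+j\ge1.
$$
Writing $vt^{k-1}=t^{k-1}-t^k$, one obtains for $k,\ell\ge1$
\begin{equation}
\label{eq:Tsmall}
\begin{aligned}
T_0(k,\ell)&=\frac{\delta(\delta-1)}{k(k+1)\ell},\\
T_1(k,\ell)&=\frac{\delta(\delta-1)}{(k+1)\ell(\ell+1)}
\left(\frac{(r+1)(k+2\ell+2)}{k(k+2)}-1\right).
\end{aligned}
\end{equation}

\begin{example}
For $r=1$ one has $\varphi_1(4)=\frac{14}3$ and $\varphi_1(5)=\frac{41}6$. Up to rank
five, the only cover of $\Y$ that is not tight is $(2,1)\lessdot(2,2)$. It contributes
$T_0(2,1)=\frac13$ to $p_4=5$, and $T_1(2,1)=\frac16$ to $p_5=7$.

The Young--Fibonacci lattice $\YF=Z(1)$ agrees with $\Y$ up to rank four. It has
three further non-tight covers ending in rank five, with
$(k,\ell)=(2,1),(2,1),(1,3)$. Each contributes $\frac13$, giving $p_5=8$.
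\end{example}

We will need two inequalities for $B$.

\begin{proposition}
\label{prop:B}
Let $0<t\le1$, and let $j$ be an integer.
\begin{enumerate}
\item[(i)] If $j\ne0,1$, then $B(j)\ge\frac12|j|v^2$.
\item[(ii)] If $j\ge-1$, then $B(j)\ge t^jB(1-j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The function $B$ is convex in $j$ and vanishes at $0$ and $1$. Also $B(2)=v^2$ and
$B(-1)=v^2/t$. Hence $B(j)\ge(j-1)v^2$ for $j\ge2$, and $B(j)\ge|j|v^2/t$ for
$j\le-1$. This proves (i).

Assertion (ii) is an equality for $j=-1,0,1$. For $j\ge2$,
$$
B(j)=v^2\sum_{i=0}^{j-2}(j-1-i)\,t^i,\qquad
t^jB(1-j)=t\,v^2\sum_{i=0}^{j-2}(j-1-i)\,t^{j-2-i}.
$$
The first sum is at least the second, by the rearrangement inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructions with small ranks}
\label{sec:constructions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

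We use two standard operations; see \cite{S} and \cite[\S4]{MR}.
\begin{enumerate}
\item[$\bullet$] The product of an $r$-differential and an $r'$-differential poset
is $(r+r')$-differential, and their rank generating functions multiply.
\item[$\bullet$] Suppose a poset of rank $n$ satisfies (D1) and (D2) in ranks below
$n$. Then {\it Wagner's construction} extends it to an $r$-differential poset with
$p_{j+1}=rp_j+p_{j-1}$ for all $j\ge n$.
\end{enumerate}

\subsection{A $3$-differential poset}

The next statement is due to Dai, Deng, Shi, Wu and Yang \cite{DDSWY}. We include a
short proof for completeness.

\begin{proposition}
\label{prop:Q}
There is a $3$-differential poset $Q$ whose rank sizes begin $1,3,9,22,50$.
\end{proposition}

\begin{proof}
Start with ranks $0$ through $3$ of $\Y^3$. For distinct $i,j$ in $\{1,2,3\}$, name
the $22$ elements of rank three as follows:
\begin{enumerate}
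\item[$\bullet$] $a_i$, $b_i^+$, $b_i^-$ have $(2,1)$, $(3)$, $(1,1,1)$ respectively
in position $i$;
\item[$\bullet$] $x_{ij}^+$, $x_{ij}^-$ have $(2)$, $(1,1)$ respectively in position
$i$, and $(1)$ in position $j$;
\item[$\bullet$] $c$ has $(1)$ in all three positions.
\end{enumerate}
Their sibling graph has $66$ edges. It is the edge-disjoint union of three cliques
$\{c,x_{ij}^+,x_{ij}^-,x_{ji}^+,x_{ji}^-\}$ and six cliques
$\{a_i,b_i^\epsilon,x_{ij}^\epsilon,x_{ij'}^\epsilon\}$, where $\epsilon=\pm$ and
$\{i,j,j'\}=\{1,2,3\}$. It contains these eleven edge-disjoint triangles:
$$
\begin{array}{lll}
\{a_1,x_{12}^+,x_{12}^-\},&\{a_2,x_{21}^+,x_{21}^-\},&\{a_3,x_{31}^+,x_{32}^+\},\\[2pt]
\{x_{13}^+,x_{13}^-,x_{31}^-\},&\{x_{23}^+,x_{23}^-,x_{32}^-\},&\\[2pt]
\{c,x_{12}^+,x_{21}^+\},&\{c,x_{13}^+,x_{31}^+\},&\{c,x_{23}^+,x_{32}^+\},\\[2pt]
\{c,x_{12}^-,x_{13}^-\},&\{c,x_{21}^-,x_{23}^-\},&\{c,x_{31}^-,x_{32}^-\}.
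\end{array}
$$
Place one element of rank four over each triangle, one over each of the remaining
$33$ edges, and one over each $b_i^\pm$. This gives $11+33+6=50$ elements.

Condition (D2) holds in rank three because each edge is used exactly once.
Condition (D1) is checked in the following table.
\begin{center}
\begin{tabular}{c|c|c|c|c}
element & siblings & triangles & upper covers & lower covers\\
\hline
$b_i^\pm$ & $3$ & $0$ & $4$ & $1$\\
$a_i$ & $6$ & $1$ & $5$ & $2$\\
$x_{ij}^\pm$ & $7$ & $2$ & $5$ & $2$\\
$c$ & $12$ & $6$ & $6$ & $3$
\end{tabular}
\end{center}
Now apply Wagner's construction.
\end{proof}

Note that $y_3(4)=51$. Also, rank $4+i$ of $Q$ has at most $50\cdot4^i$ elements, by
Wagner's recurrence.

\subsection{Cartesian products}

\begin{proposition}
\label{prop:expansion}
Fix $n\ge4$, and write $r=3e+f$ with $0\le f\le2$. As $r\to\infty$, both
$\varphi_r(n)$ and the size of rank $n$ in $Q^e\times\Y^f$ equal
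$$
y_r(n)-\frac{r^{n-3}}{3\,(n-4)!}+O(r^{n-4}).
$$
For $n=4$ they are exactly $y_r(4)-r/3$ and $y_r(4)-\lfloor r/3\rfloor$. In ranks
$n\le3$ both equal $y_r(n)$.
\end{proposition}

\begin{proof}
Let $E:=\prod_k(1-q^k)^{-1}$. Then
$$
\begin{aligned}
\log E&=q+\tfrac32q^2+\tfrac43q^3+\tfrac74q^4+\cdots,\\
\tfrac{1+q}{1-q}\log(1+q)&=q+\tfrac32q^2+\tfrac43q^3+\tfrac{17}{12}q^4+\cdots.
\end{aligned}
$$
So the two generating functions in question are $E^rA^r$ and $E^r\tilde A^e$, where
$A=1-\frac13q^4+\cdots$ and $\tilde A=1-q^4+\cdots$ do not depend on $r$. This settles
$n\le4$.

The coefficient of $q^j$ in $A^r$ or $\tilde A^e$ is $O(r^{\lfloor j/4\rfloor})$, and
$$
y_r(n-j)=\frac{r^{n-j}}{(n-j)!}+O(r^{n-j-1}).
$$
The terms $j=0$ and $j=4$ of the product give the stated main terms. Each term with
$j\ge5$ is $O(r^{n-4})$.
\end{proof}

\begin{proposition}
\label{prop:linear}
If $n\ge4$ and $r\ge204n$, then rank $n$ of $Q\times\Y^{r-3}$ has fewer than $y_r(n)$
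elements.
\end{proposition}

\begin{proof}
Put $s=r-3$ and $m=n-4$, so that $\theta:=4m/s<1/51$. In $\Y^s$, every element has at
least $s$ upper covers, and an element of rank $j$ has at most $j$ lower covers.
Hence $s\,y_s(j-1)\le j\,y_s(j)$, and so $y_s(m-i)\le(m/s)^iy_s(m)$ for $0\le i\le m$.
The rank size in question, minus $y_r(n)$, is therefore at most
$$
-y_s(m)+\sum_{i=1}^m50\cdot4^i\,y_s(m-i)
\ \le\ y_s(m)\left(-1+\frac{50\,\theta}{1-\theta}\right)\ <\ 0.\qedhere
$$
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The least rank sizes}
\label{sec:least}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Tight covers contribute zero in Theorem~\ref{thm:formula}. To prove
Theorem~\ref{thm:bound}, it is enough to show that the sum there is positive as soon
as one of its covers is not tight.

\subsection{Proof of Theorem~\ref{thm:bound} for $n\le4$}

Here every non-tight cover $x\lessdot z$ contributes a positive amount. Since
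$x\ne\hat0$, the index $m=n-|z|$ is at most $2$.

\vskip.1in
\noindent
{\sf Case 1. $m=0$.} Positivity is clear from \eqref{eq:Tsmall}.

\vskip.1in
\noindent
{\sf Case 2. $m=1$.} Then $|x|\le2$, so $k\le p_1=r$. The last factor of $T_1$ in
\eqref{eq:Tsmall} is therefore positive.

\vskip.1in
\noindent
{\sf Case 3. $m=2$.} Then $|x|=1$, so $k=1$ and $\delta\ge2$. By
Proposition~\ref{prop:B}(ii),
$$
T_2(1,\ell)\ge\int_0^1(W_2-W_1)\,B(\delta)\,dt.
$$
This is positive, because \eqref{eq:Wsmall} gives $W_2-W_1\ge1-2v+3v^2>0$. \qed

\subsection{Proof of Theorem~\ref{thm:bound} for large $r$}

For general $n$, a cover can contribute a negative amount when $d(x)$ is large. We
show that these losses are outweighed by the covers along which $d$ first becomes
large.

Fix $n$, and assume $r\ge n$. For $i\le r$, the series $\frac r{1-q}+\frac i{1+q}$ has
all its coefficients between $0$ and $2r$. Only terms with $j\le m$ contribute to
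$W_m$ in \eqref{eq:W}. Hence for $0\le m\le n$ and $0\le t\le1$,
$$
\frac{(rv)^m}{m!}\ \le\ W_m\ \le\ \sum_{j=0}^m\binom mj(2r)^j\ \le\ (3r)^m.
$$
Moreover, for $k,\ell\ge1$,
$$
0\le t^{\ell-1}B(1-\delta)=t^k-t^{\ell-1}+(1+k-\ell)\,v\,t^{\ell-1}\le k+1.
$$
For $K\ge1$ put
$$
\gamma(K):=\frac1{4\,n!}\int_0^1v^{n+2}\,t^{K-1}\,dt,
$$
which lies in $(0,1)$ and decreases with $K$. Together with
Proposition~\ref{prop:B}(i), the bounds above show that a non-tight cover with
$k\le K$ has
$$
T_m(k,\ell)\ \ge\ 2\gamma(K)\,|\delta|\,r^m-(k+1)\,3^nr^{m-1}.
$$
We draw two consequences. First, for a non-tight cover,
\begin{equation}
\label{eq:gain}
T_m(k,\ell)\ge\gamma(K)\,|\delta|\,r^m
\qquad\text{if }k\le K\text{ and }r\ge\frac{(K+1)3^n}{\gamma(K)}.
\end{equation}
Second, Proposition~\ref{prop:local} gives $k+1\le u(x)\le rn$ when $|x|<n$. So every
cover in the sum satisfies
\begin{equation}
\label{eq:loss}
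T_m(k,\ell)\ge-n\,3^nr^m.
\end{equation}

Now let $C:=n^{n+2}3^n$, and define
$$
K_1:=1,\qquad K_i:=K_{i-1}+\left\lceil\frac{C}{\gamma(K_{i-1})}\right\rceil,\qquad
r_0(n):=\frac{(K_n+1)3^n}{\gamma(K_n)}.
$$
These numbers depend only on $n$, and $r_0(n)\ge n$. Suppose that $r\ge r_0(n)$.

Call an element $x$ with $1\le|x|\le n$ {\it heavy} if $d(x)>K_{|x|}$. No element of
rank one is heavy. By \eqref{eq:gain}, each non-tight cover whose bottom is not heavy
contributes a positive amount. This finishes the proof if there are no heavy
elements.

Otherwise, let $z$ be minimal among the heavy elements, say of rank $i\ge2$. Choose
$x\lessdot z$. Then $x$ is not heavy, so $d(x)\le K_{i-1}$ and
$d(z)-d(x)>C/\gamma(K_{i-1})>1$. By \eqref{eq:gain}, this one cover contributes more
than $Cr^{n-i}$.

Compare this with the covers $x'\lessdot z'$ having $x'\ge z$. At most $(rn)^{j-i}$ of
them have $|z'|=j$, since each ends a saturated chain starting at $z$. By
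\eqref{eq:loss}, their negative contributions total at most
$$
\sum_{j=i+1}^n(rn)^{j-i}\cdot n\,3^nr^{n-j}\ \le\ Cr^{n-i}
$$
in absolute value.

Every cover with a negative contribution has a heavy bottom, and so lies above some
minimal heavy $z$. Different $z$ give different chosen covers $x\lessdot z$. Hence the
whole sum is positive. \qed

\subsection{Proof of Theorem~\ref{thm:minimum}}

Theorem~\ref{thm:bound} gives $m_r(n)\ge\lceil\varphi_r(n)\rceil$ for $r\ge r_0(n)$.
The posets $Q^e\times\Y^f$ give an upper bound. By Proposition~\ref{prop:expansion},
the two bounds coincide for $n\le4$ and differ by $O(r^{n-4})$ in general. This proves
(i) and (ii). Part (iii) is Proposition~\ref{prop:linear}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices and the Hardy--Ramanujan bound}
\label{sec:lattices}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We will sum a weight over all complemented intervals, once by their bottoms and once
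by their tops. This way of comparing upper and lower covers goes back to Dilworth's
covering theorem for finite modular lattices \cite{D}. Here the weight also records
the rank, and the resulting error has a definite sign.

Let $M_k$ denote the lattice of rank two with $k$ atoms.

\subsection{A covering inequality}

\begin{proposition}
\label{prop:covering}
Let $P$ be a plane-free modular lattice such that $F(q)$ converges for $|q|<1$. Then
for $0<q<1$ and $0<\alpha\le1$,
$$
\sum_{x\in P}q^{|x|}(1-\alpha)^{d(x)}\ \le\ \sum_{x\in P}q^{|x|}(1-q\alpha)^{u(x)},
$$
with the convention $0^0=1$. If $\alpha<1$ and $P$ is not distributive, the
inequality is strict.
\end{proposition}

\begin{proof}
For a finite lattice $I$, define
$$
h(I):=\sum_A(-q\alpha)^{|A|},
$$
where $A$ runs over the sets of atoms whose join is the top of $I$. This weight is
multiplicative on direct products. It equals $1$ on a point and $-q\alpha$ on a
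two-element chain, and
$$
h(M_k)=(1-q\alpha)^k-1+kq\alpha=(q\alpha)^2\,\psi_k(q\alpha),
$$
where by Taylor's formula
$$
\psi_k(\beta):=\frac{(1-\beta)^k-1+k\beta}{\beta^2}
=k(k-1)\int_0^1(1-s)(1-s\beta)^{k-2}\,ds.
$$
For $k\ge3$, the function $\psi_k$ is positive and strictly decreasing on $(0,1]$.

By Proposition~\ref{prop:modular}, $h([w,x])$ vanishes unless $[w,x]$ is complemented.
In that case $[w,x]$ is a product of two-element chains and lattices $M_k$ with
$k\ge3$. Consider
$$
\Sigma:=\sum_{w\le x}q^{|w|}\,h([w,x]).
$$

This sum converges absolutely. To see it, let $s_n:=p_0+\cdots+p_n$, so that
$\log s_n=o(n)$ by hypothesis. Suppose $[w,x]$ is complemented and $|x|=n$. This
interval has at most $s_n$ elements. Its product structure then shows that its length
is at most $\log_2s_n$, and that $|h([w,x])|\le s_n$, because $0\le h(M_k)\le k$. So
the terms with $|x|=n$ have absolute values totalling at most
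$s_n^3\,q^{\,n-\log_2s_n}$, which is summable.

Sum first over $x$. Each set of upper covers of $w$ has exactly one join, so
$$
\Sigma=\sum_wq^{|w|}(1-q\alpha)^{u(w)}.
$$

Next sum first over $w$. Let $x^-$ be the meet of $x$ and all its lower covers. Only
$w\ge x^-$ can contribute, and $[x^-,x]$ is complemented, by
Proposition~\ref{prop:modular}(i). Hence
$$
\Sigma=\sum_xq^{|x|}\,g([x^-,x]),
\qquad\text{where}\qquad
g(I):=\sum_{w\in I}q^{|w|-|\hat1|}\,h([w,\hat1]).
$$
The function $g$ is again multiplicative. It equals $1-\alpha$ on a two-element chain,
while for $k\ge3$,
$$
g(M_k)=1-k\alpha+\alpha^2\psi_k(q\alpha)\ >\ 1-k\alpha+\alpha^2\psi_k(\alpha)
=(1-\alpha)^k.
$$
The numbers of coatoms in the factors of $[x^-,x]$ add up to $d(x)$. Therefore
$g([x^-,x])\ge(1-\alpha)^{d(x)}$, which proves the inequality.

If $P$ is not distributive, then some $[x^-,x]$ has a factor $M_k$ with $k\ge3$, by
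Proposition~\ref{prop:modular}(iii). For $\alpha<1$ the inequality at that $x$ is
strict.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}

If $F(q)$ has radius of convergence less than $1$, then $p_n\ge\lambda^n$ infinitely
often for some $\lambda>1$, and the final assertions are clear. So assume that $F(q)$
converges for $|q|<1$. Fix $0<q<1$ and set
$$
G(\alpha):=\sum_xq^{|x|}(1-\alpha)^{d(x)}.
$$
Since $u(x)\ge d(x)+r$, Proposition~\ref{prop:covering} gives
\begin{equation}
\label{eq:functional}
G(\alpha)\le(1-q\alpha)^r\,G(q\alpha)\qquad\text{for }0<\alpha\le1.
\end{equation}
Taking $\alpha=1,q,q^2,\ldots$ shows that the sequence
$$
G(q^m)\prod_{k=1}^m(1-q^k)^r,\qquad m=0,1,2,\ldots
$$
is weakly increasing. Its first term is $G(1)=1$, because only $\hat0$ has no lower
cover. Its limit is $F(q)\prod_k(1-q^k)^r$, by monotone convergence. This is the
asserted inequality.

Suppose equality holds for this $q$. Then \eqref{eq:functional} is an equality at
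$\alpha=q$. This forces $u(x)=d(x)+r$ for all $x$, and it forces $P$ to be distributive
by Proposition~\ref{prop:covering}. Modular lattices satisfy (D2), so $P$ is an
$r$-differential distributive lattice. The only such lattice is $\Y^r$ \cite[\S5]{S}.

If $p_n\le y_r(n)-1$ for all large $n$, then $F(q)-\prod_k(1-q^k)^{-r}$ would tend to
$-\infty$ as $q\to1$. Hence $p_n\ge y_r(n)$ infinitely often. Finally,
$$
\log\prod_{k\ge1}(1-e^{-k\tau})^{-r}\sim\frac{\pi^2r}{6\tau}\qquad\text{as }\tau\to0^+,
$$
so Proposition~\ref{prop:abelian} gives the bound on the limit superior. \qed

\begin{remark}
For $r=1$, Byrnes \cite{By} showed that $\Y$ and $\YF$ are the only differential
lattices. The proof above works for every $r$ and needs no such classification.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Remarks on the remaining cases}
\label{sec:remarks}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

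Equation \eqref{eq:ode} also yields a growth bound for fixed $r$. It needs no lattice
structure, but it assumes that $d$ never drops sharply. This holds in $\Y^r$.

\begin{proposition}
\label{prop:drop}
Let $P$ be an $r$-differential poset in which $d(z)\ge d(x)-1$ for all $x\lessdot z$.
Then
$$
\limsup_{n\to\infty}\frac{\log p_n}{\sqrt{rn}}\ \ge\ 2\sqrt{2\log2}=2.354\ldots
$$
\end{proposition}

\begin{proof}
We may assume that $F(q)$ converges for $|q|<1$. Since $d(x)\le r|x|$, equation
\eqref{eq:ode} then holds numerically for $0<q<1$ and $0<t\le1$. Its right side is
nonnegative by Proposition~\ref{prop:B}. So $(1+qt)^{-\rho}V(t)$ is weakly increasing
in $t$, and $F(q)\ge(1+q)^\rho$. For $q=e^{-\tau}$ one has
$\rho\log(1+q)\sim(2r\log2)/\tau$. Now apply Proposition~\ref{prop:abelian}.
\end{proof}

The proofs of both growth bounds fail without their extra hypotheses.
\begin{enumerate}
\item[$\bullet$] A cover with $\delta=-2$ contributes
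$q^{|z|}t^\ell v^2\bigl(1+2t-q(2+t)\bigr)$ to \eqref{eq:ode}. This is negative when
$q>\frac12$ and $t$ is small.
\item[$\bullet$] For the Fano plane at $\alpha=1$, the function $g$ of
Proposition~\ref{prop:covering} equals $-13+28q-21q^2+7q^3-q^4$. This is negative for
$q$ just below $1$.
\end{enumerate}

\begin{question}
Does every $r$-differential poset satisfy
$\limsup_n(\log p_n)/\sqrt n\ge\pi\sqrt{2r/3}$?
\end{question}

Proposition~\ref{prop:expansion} shows that $Q^e$ attains $\varphi_{3e}(n)$ for
$n\le4$. We do not know how much further Theorem~\ref{thm:bound} is exactly sharp.

\begin{question}
For which $n\ge5$ is $m_r(n)=\varphi_r(n)$ for infinitely many $r$? Equivalently, for
which $n$ can all covers up to rank $n$ be tight, with $r$ arbitrarily large?
\end{question}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix: On modular lattices and growth rates}
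\label{sec:appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Modular lattices}

The following facts are classical.

\begin{proposition}
\label{prop:modular}
Let $I$ be a finite modular lattice.
\begin{enumerate}
\item[(i)] $I$ is complemented if and only if its top is a join of atoms, if and only
if its bottom is a meet of coatoms.
\item[(ii)] If $I$ is complemented and plane-free, then it is a direct product of
two-element chains and lattices $M_k$ with $k\ge3$.
\item[(iii)] If $I$ is not distributive, then it has an interval isomorphic to $M_k$
for some $k\ge3$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), see Birkhoff \cite[Chapter IV]{B}. The same chapter shows that a finite
complemented modular lattice is a product of two-element chains, lattices $M_k$, and
subspace lattices of nondegenerate projective geometries of dimension at least two. A
factor of the last kind has a projective plane as an interval, so (ii) follows.

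For (iii), a nondistributive modular lattice has distinct elements $a,b,c$ with a
common pairwise meet $o$ and a common pairwise join. Choose $a'\le a$ covering $o$,
and put
$$
b':=(a'\vee c)\wedge b,\qquad c':=(a'\vee b')\wedge c.
$$
By modularity, $a'\vee c$ covers $c$, the element $b'$ covers $o$, and
$b'\vee c=a'\vee c$. The modular rank identity for the pair $a'\vee b'$, $c$ then shows
that $c'$ covers $o$. So $a',b',c'$ are three distinct atoms of the rank two interval
$[o,a'\vee b']$.
\end{proof}

\subsection{Growth rates}

\begin{proposition}
\label{prop:abelian}
Let $F(q)=\sum_np_nq^n$ have nonnegative coefficients, and let $\kappa>0$. If
$\liminf_{\tau\to0^+}\tau\log F(e^{-\tau})\ge\kappa$, then
$\limsup_n(\log p_n)/\sqrt n\ge2\sqrt\kappa$.
\end{proposition}

\begin{proof}
Suppose $p_n\le Ae^{\beta\sqrt n}$ for all $n$, with $\beta>0$, and let $0<\epsilon<1$.
Since $\beta\sqrt n\le\frac{\beta^2}{4(1-\epsilon)\tau}+(1-\epsilon)\tau n$, one has
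$$
F(e^{-\tau})\le\frac{A}{1-e^{-\epsilon\tau}}\,
\exp\left(\frac{\beta^2}{4(1-\epsilon)\tau}\right).
$$
Letting $\tau\to0^+$ and then $\epsilon\to0^+$ gives $\beta^2\ge4\kappa$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
G. Birkhoff,
\textit{Lattice Theory}, 3rd ed.,
Amer. Math. Soc. Colloq. Publ. 25, 1967.

\bibitem{By}
P. Byrnes,
\textit{Structural aspects of differential posets},
Ph.D. thesis, University of Minnesota, 2012.

\bibitem{DDSWY}
X. Dai, W. Deng, Y. Shi, T. Wu, and Y. Yang,
\textit{An explicit counterexample to Stanley's rankwise lower-bound conjecture for
differential posets},
{\tt arXiv:2607.22988}.

\bibitem{D}
R. P. Dilworth,
\textit{Proof of a conjecture on finite modular lattices},
Ann. of Math., \textbf{60} (1954), 359--364.

\bibitem{GV}
C. Gaetz and P. Venkataramana,
\textit{Path counting and rank gaps in differential posets},
{\tt arXiv:1806.03509}.

\bibitem{M}
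A. R. Miller,
\textit{Differential posets have strict rank growth: a conjecture of Stanley},
{\tt arXiv:1202.3006}.

\bibitem{MR}
A. Miller and V. Reiner,
\textit{Differential posets and Smith normal forms},
{\tt arXiv:0811.1983}.

\bibitem{S}
R. P. Stanley,
\textit{Differential posets},
J. Amer. Math. Soc., \textbf{1} (1988), 919--961.

\bibitem{SZ}
R. P. Stanley and F. Zanello,
\textit{On the rank function of a differential poset},
Electron. J. Combin., \textbf{19} (2012), no. 2, Paper 13.

\end{thebibliography}
\end{document}
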